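# Stationary solutions of the one-dimensional nonlinear Schrödinger equation: Case of attractive mixtures in convex traps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the stationary solutions of the $N$-component nonlinear Schrödinger equation with attractive, component-independent nonlinearity, in a box containing an arbitrary convex potential and in a harmonic trap. For every $N$, all populations, and every choice of the number of nodes in each component, there is exactly one solution up to constant phases, and it is nondegenerate. The one-to-one correspondence with linear quantum mechanics, known for one component in a flat box, therefore extends to trapped mixtures at any coupling. Convex potentials are the only continuous ones for which this correspondence survives every uniform force. The proof shows that the Gelfand–Levitan determinant is log-convex in the eigenvalues and norming constants. We also obtain the bright soliton limit of every state and the uniqueness of the ground state of $N$ orthogonal orbitals.

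## I. Introduction

Bright solitons and soliton trains have been produced in attractive lithium condensates confined to narrow waveguides [1,2]. Such condensates generally feel an axial potential, and atoms or light in a waveguide may occupy several internal states or modes. When the interaction does not distinguish between components [3], the stationary states obey the dimensionless nonlinear Schrödinger equation (NLSE)

$$\Big[-\partial_x^2+V(x)-\sum_{k=1}^N g_k|f_k(x)|^2\Big]f_i(x)=\mu_i f_i(x),\qquad i=1,\dots,N, \tag{1}$$

with the normalization

$$\int |f_i|^2\,dx=1. \tag{2}$$

Here $V$ is the trap, $\mu_i$ is a chemical potential, and $g_k$ is proportional to the population of component $k$. Attraction corresponds to $g_k>0$.

Carr, Clark and Reinhardt [4] solved the case $N=1$, $V=0$ in Jacobian elliptic functions; their scale parameter is $\lambda=g^{-1/2}$. In a box they found one solution for each number of nodes at every coupling. On a ring they found additional states with no linear counterpart. Their method requires a constant potential.

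In a parabolic trap, branches have been followed away from the linear limit, perturbatively or numerically, for one component [5] and for mixtures [6,7]. Such continuation does not show that all states have been found [8], and in a double well it misses some [9]. Rigorous classifications are available in other settings: $N$ components on the line without a trap [10], radial states in a ball with weak coupling between components [11], and radial states of one component in a harmonic trap in two or more dimensions [12].

The closest earlier work is that of Ilyasov and Valeev [13]. They showed that the potential nearest to $V$ with $N$ prescribed eigenvalues exists and yields a solution of Eq. (1). Uniqueness of that potential is known for one eigenvalue and constant $V$ [14]. Valeev [15] proved it for a raised first eigenvalue and in a Baire-generic sense, and gave counterexamples when $V$ is a barrier. These results do not count the solutions of Eq. (1) for $N\ge2$ in a given trap.

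In this article we prove the following.

*Let $V$ be real, convex and square integrable on $(0,1)$, and impose box boundary conditions. For any $N$, any positive integers $j_1,\dots,j_N$ and any real $g_1,\dots,g_N$, Eqs. (1) and (2) have exactly one solution, up to constant phases, in which $f_i$ has $j_i-1$ nodes. There are no other solutions. Each solution is nondegenerate and depends analytically on the $g_k$.*

For attractive couplings we prove the same classification on the whole line in every uniformly convex trap, including the harmonic one.

## II. Box boundary conditions

The boundary conditions are

$$f_i(0)=f_i(1)=0, \tag{3}$$

with $f_i\in H_0^1(0,1)$. The key idea is to take the mean-field potential as the unknown and to describe it by its spectral data. In those variables every stationary state, however highly excited, minimizes a strictly convex function.

We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the $L^2$ norm and inner product, and set $\nu_n=n^2\pi^2$.

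### A. Solutions and spectra

#### 1. The mean-field potential

For real $W\in L^2(0,1)$, let $E_n(W)$ and $\varphi_n$ be the eigenvalues and real normalized eigenfunctions of $H_W=-\partial_x^2+W$ under Eq. (3). The eigenvalues are simple, and $\varphi_n$ has $n-1$ nodes. Each $E_n$ is real analytic in $W$, is continuous along weakly convergent sequences, and has gradient $\varphi_n^2$ [16].

Given a solution of Eq. (1), set $\rho=\sum_k g_k|f_k|^2$ and $W=V-\rho$. Each $f_i$ is an eigenfunction of $H_W$, so $f_i=e^{\imath\theta_i}\varphi_{j_i}$ and $\mu_i=E_{j_i}(W)$ for some $j_i$. Thus the solutions with given quantum numbers $j_i$ correspond exactly to the critical points of

$$F(W)=\tfrac12\|W-V\|^2+\sum_i g_iE_{j_i}(W), \tag{4}$$

whose gradient is $W-V+\sum_i g_i\varphi_{j_i}^2$. This passage from orbitals to potentials is standard; see Refs. [13,17].

For normalized $u\in H_0^1$ we have $\|u\|_\infty^2\le\|u'\|$. Hence

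$$|\langle W,u^2\rangle|\le\|W\|\,\|u'\|^{1/2}\le\tfrac12\|u'\|^2+C\|W\|^{4/3},$$

and the min-max principle gives

$$|E_n(W)|\le\tfrac32\nu_n+C\|W\|^{4/3}. \tag{5}$$

So $F$ is coercive and weakly lower semicontinuous, and it attains its minimum. This proves existence.

#### 2. Spectral coordinates

Let $y(x,E)$ solve $-y''+Wy=Ey$ with $y(0)=0$ and $y'(0)=1$. Define

$$\psi(E)=y(1,E),\qquad \kappa_n=\ln|y'(1,E_n)|,\qquad \overline W=\int_0^1W\,dx,\qquad \sigma_n=E_n-\nu_n-\overline W. \tag{6}$$

We use three facts from Pöschel and Trubowitz [16]; see also Ref. [18].

(i) The map $\Phi:W\mapsto(\overline W,\sigma,\kappa)$ is a real-analytic isomorphism of $L^2(0,1)$ onto the open convex set $\mathcal D$ defined by $\overline W\in\mathbb R$, $(\sigma_n)\in\ell^2$, $(n\kappa_n)\in\ell^2$, and $\nu_n+\sigma_n$ strictly increasing.

(ii) One has $\psi(E)=\prod_l(E_l-E)/\nu_l$. Moreover,

$$\delta_n\equiv\frac1{|\partial_E\psi(E_n)|}=\nu_n\prod_{l\ne n}\frac{\nu_l}{|E_l-E_n|},\qquad \alpha_n\equiv\|y(\cdot,E_n)\|^{-2}=\delta_ne^{-\kappa_n}. \tag{7}$$

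(iii) Let $X_M\subset\mathcal D$ be the finite-dimensional convex set on which $\overline W=0$ and $\sigma_n=\kappa_n=0$ for $n>M$. The corresponding potentials arise from $W=0$ by finitely many Darboux transformations, and are therefore smooth on $[0,1]$.

On $X_M$ we put $D=\sum_{l\le M}\sigma_l$. For $n>M$, Eq. (7) gives

$$\delta_n=2\nu_n\prod_{l\le M}\frac{\nu_n-\nu_l}{\nu_n-E_l}=2\nu_n+2D+O(n^{-2}). \tag{8}$$

We call a function of $W$ *spectrally convex* if it is convex as a function of $\Phi(W)$. Each $E_n$ is affine in these coordinates. The reflection $x\to1-x$ fixes $E_n$ and reverses $\kappa_n$, so it preserves spectral convexity.

Adding a constant to $W$ changes only $\overline W$, and the union of the $X_M$ is dense in $\{\overline W=0\}$. Therefore a continuous function of $W-\overline W$, plus an affine function of $\overline W$, is spectrally convex once it is convex on every $X_M$.

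Finally, $-\ln|E_l-E_n|$ is convex on $\mathcal D$, because the ordering of the eigenvalues is fixed. We now apply these remarks to the two nonlinear terms of $F$, namely $-\langle V,W\rangle$ and $\frac12\|W\|^2$.

#### 3. Contribution of the trap

We show that *$-\langle V,W\rangle$ is spectrally convex for every convex $V\in L^2(0,1)$.*

Fix $0<a<1$, take data in $X_M$, and let $y_0(x,E)=\sin(\sqrt E\,x)/\sqrt E$. The Gelfand–Levitan kernel is

$$G(x,t)=\sum_n\big[\alpha_n\,y_0(x,E_n)y_0(t,E_n)-2\nu_n\,y_0(x,\nu_n)y_0(t,\nu_n)\big]. \tag{9}$$

By Eq. (8) its terms are $O(n^{-2})$, both uniformly and in trace norm. Let $G_a$ be the corresponding operator on $L^2(0,a)$.

The Gelfand–Levitan theorem [19] states that $I+G_a$ is positive definite, and that the solution of

$$K(a,t)+G(a,t)+\int_0^aK(a,u)G(u,t)\,du=0$$

satisfies $K(a,a)=\frac12\int_0^aW\,dx$. Since $-K(a,a)$ is the logarithmic derivative of $\tau(a)=\det(I+G_a)$, one obtains Dyson's formula [20],

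$$2\ln\tau(a)=-\int_0^1(a-x)_+W(x)\,dx. \tag{10}$$

To see how $\tau(a)$ depends on the spectral data, we use the basis $s_l(x)=\sqrt{2/a}\,\sin(l\pi x/a)$ of $L^2(0,a)$. Put $\beta_l=(l\pi/a)^2$ and

$$\hat s_l(E)=\int_0^as_l(x)\,y_0(x,E)\,dx=\frac{s_l'(a)\,y_0(a,E)}{E-\beta_l},$$

where we have integrated by parts twice. The functions $\sqrt{2\nu_n}\,y_0(x,\nu_n)$ form an orthonormal basis on $(0,1)$. Parseval's identity therefore cancels the subtracted terms of Eq. (9) against the identity operator:

$$\langle s_l,(I+G_a)s_{l'}\rangle=\sum_n\alpha_n\,\hat s_l(E_n)\,\hat s_{l'}(E_n). \tag{11}$$

Let $\tau_r$ be the determinant of this matrix for $l,l'\le r$. Because $G_a$ is trace class, $\tau_r\to\tau(a)$.

Now $y_0(a,E)=a\prod_l(1-E/\beta_l)$. For $l\le r$, each $\hat s_l$ is thus a polynomial of degree $r-1$ times the common factor

$$P_r(E)=\prod_{l>r}(1-E/\beta_l).$$

The Cauchy–Binet formula gives a sum over sets $S$ of $r$ positive integers:

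$$\tau_r=C_r\sum_{|S|=r}\ \prod_{n\in S}\alpha_nP_r(E_n)^2\prod_{\substack{n,l\in S\\ n<l}}(E_l-E_n)^2.$$

Expansions of this type are familiar from the Toda lattice [21].

We insert Eq. (7). Every pair inside $S$ occurs twice in the denominator of $\prod_{n\in S}\delta_n$, so the squared Vandermonde factor cancels completely:

$$\tau_r=\sum_{|S|=r}C_{r,S}\prod_{n\in S}\Big[e^{-\kappa_n}P_r(E_n)^2\prod_{l\notin S}\frac{\nu_l}{|E_l-E_n|}\Big]. \tag{12}$$

The constants $C_{r,S}>0$ do not depend on the data. Every factor in Eq. (12) is log-convex, except for $P_r(E_n)^2$.

Restrict attention to a line segment in $X_M$. For $n>M$ the factor $P_r(E_n)^2$ is constant, and we discard any term in which it vanishes. For $n\le M$ the $E_n$ are bounded. For large $r$ we then have $P_r(E_n)>0$ and

$$\Big|\frac{d^2}{dE_n^2}\ln P_r(E_n)^2\Big|=\sum_{l>r}\frac{2}{(\beta_l-E_n)^2}\le\epsilon_r,\qquad \epsilon_r\to0.$$

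After multiplication by $\exp(\frac12\epsilon_r\sum_{n\le M}E_n^2)$, every term of Eq. (12) is therefore log-convex on the segment. By Hölder's inequality so is their sum. Letting $r\to\infty$, we find that $\ln\tau(a)$ is convex on $X_M$.

By Eq. (10) and Sec. II A 2, $-\langle V,W\rangle$ is spectrally convex for $V=(a-x)_+$. Reflection gives the same for $V=(x-a)_+$, and continuity includes $a=0,1$. For constant $V$ it is affine.

Every convex piecewise linear function is a constant plus a nonnegative combination of these ramps. Every convex $V\in L^2$ is an $L^2$ limit of such functions, namely maxima of finitely many supporting lines. This proves the assertion.

#### 4. Contribution of the interaction

We next express $\|W\|^2$ through the data on $X_M$, where $W$ is smooth.

Put $E=-z^2$ and let $z\to+\infty$. The Schrödinger equation has two solutions $\exp\int_0^xp_\pm$, with $p_\pm'+p_\pm^2=W+z^2$. The standard expansion [19], uniform in $x$, is

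$$p_\pm=\pm z\pm\frac W{2z}-\frac{W'}{4z^2}\pm\frac{W''-W^2}{8z^3}+O(z^{-4}). \tag{13}$$

Up to an exponentially small relative error, $\psi=e^{\int_0^1p_+}/[p_+(0)-p_-(0)]$. Since $\overline W=0$,

$$\ln\frac{\psi(-z^2)}{z^{-1}\sinh z}=-\frac{W(0)+W(1)}{4z^2}+\frac{W'(1)-W'(0)-\|W\|^2}{8z^3}+O(z^{-4}).$$

By fact (ii), the left side also equals

$$\sum_{n\le M}\ln\frac{z^2+E_n}{z^2+\nu_n}=\frac D{z^2}+O(z^{-4}).$$

Comparison gives

$$W(0)+W(1)=-4D,\qquad W'(1)-W'(0)=\|W\|^2. \tag{14}$$

Let $m(E)$ be the sum of $y'(1,E)/\psi(E)$ for $W$ and the same function for the reflected potential. Let $m_0=2z\coth z$ be its value for $W=0$. Up to exponentially small terms $y'(1,E)/\psi(E)=p_+(1)$, so Eqs. (13) and (14) yield

$$m-m_0=-\frac{2D}z-\frac{\|W\|^2}{4z^2}+O(z^{-3}). \tag{15}$$

On the other hand, $-m$ is a meromorphic Herglotz function, and the residue of $m$ at $E_n$ is $2\delta_n\cosh\kappa_n$. Subtracting the Herglotz representations of $m$ and $m_0$ gives

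$$m-m_0=2\sum_n\Big[\frac{\delta_n\cosh\kappa_n}{E-E_n}-\frac{2\nu_n}{E-\nu_n}\Big]. \tag{16}$$

The series converges by Eq. (8). There is no constant or linear term, because both the series and $m-m_0$ vanish as $z\to\infty$.

Set $r_n=\delta_n\cosh\kappa_n-2\nu_n-2D$, which is $O(n^{-2})$. Using

$$\sum_n\frac1{z^2+\nu_n}=\frac{\coth z}{2z}-\frac1{2z^2},$$

we expand Eq. (16) as

$$m-m_0=-\frac{2D}{z}+\frac{2D-2\sum_nr_n}{z^2}+o(z^{-2}).$$

Comparison with Eq. (15) gives, on $X_M$,

$$\|W\|^2=8\sum_n\big(\delta_n\cosh\kappa_n-2\nu_n-2D\big)-8D. \tag{17}$$

The dependence on $\kappa_n$ at fixed spectrum goes back to Ref. [16]. Here we also need the dependence on the eigenvalues.

By Eq. (7), $h_n=\ln\delta_n$ is convex. Hence so is $\delta_n\cosh\kappa_n=\frac12\sum_\pm e^{h_n\pm\kappa_n}$, and every term of Eq. (17) is convex. Omitting one term from Eq. (17), or from the logarithm of Eq. (7), leaves a convex function. By Sec. II A 2, the functions

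$$\|W\|^2-\overline W^2-8\delta_n\cosh\kappa_n\qquad\text{and}\qquad h_n+\ln|E_l-E_n|$$

are therefore spectrally convex on all of $L^2$, for every $n$ and every $l\neq n$.

Let a dot denote differentiation along a straight line in $\mathcal D$. Since $(e^u)''=e^u(u''+u'^2)$, we obtain

$$\frac{d^2}{dt^2}\|W\|^2\ \ge\ 2\dot{\overline W}^{\,2}+8\delta_ne^{-|\kappa_n|}\Big[\dot\kappa_n^2+\Big(\frac{\dot E_l-\dot E_n}{E_l-E_n}\Big)^2\Big] \tag{18}$$

for all $l\ne n$.

If the left side vanished, then $\dot{\overline W}=0$, all $\dot\kappa_n=0$, and all $\dot\sigma_n$ would be equal. As $\dot\sigma\in\ell^2$, this forces $\dot\sigma=0$. Thus *$\|W\|^2$ has a strictly positive second derivative along every line in $\mathcal D$.*

#### 5. Uniqueness and nondegeneracy

Write

$$F=\tfrac12\|W\|^2-\langle V,W\rangle+\sum_ig_iE_{j_i}+\tfrac12\|V\|^2.$$

In spectral coordinates the first term is strictly convex, the second is convex, and the rest is affine. Since $\mathcal D$ is convex, $F$ has exactly one critical point, its global minimum. This proves the classification.

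At a critical point the Hessian transforms as a quadratic form under a change of coordinates. Equation (18) therefore shows that the ordinary $L^2$ Hessian,

$$F''w=w-2\sum_ig_i\,\varphi_{j_i}(H_W-\mu_i)^{-1}_\perp(\varphi_{j_i}w), \tag{19}$$

is strictly positive. Here $\perp$ denotes the reduced resolvent. As $F''$ is the identity plus a compact operator, it has a bounded inverse. The implicit function theorem then gives analyticity in the $g_k$.

Nondegeneracy of Eqs. (1) and (2) follows. A real solution $(\eta_i,\dot\mu_i)$ of their linearization obeys

$$(H_W-\mu_i)\eta_i+w\varphi_{j_i}=\dot\mu_i\varphi_{j_i},\qquad \eta_i\perp\varphi_{j_i},\qquad w=-2\sum_kg_k\varphi_{j_k}\eta_k.$$

Eliminating the $\eta_i$ gives $F''w=0$, so $w$, the $\eta_i$ and the $\dot\mu_i$ all vanish. Imaginary perturbations obey $(H_W-\mu_i)\eta_i=0$ and are phase rotations.

Existence and uniqueness also hold for infinitely many components with square-integrable density, provided $\sum_i|g_i|j_i^2<\infty$. Indeed, Eq. (5) is uniform in $n$, and $\sum_i g_iE_{j_i}$ remains a continuous affine function on $\mathcal D$.

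#### 6. Chemical potentials

Components with equal $j_i$ have the same profile and may be merged, so let $j_1<\dots<j_N$. The gradients $\varphi_{j_i}^2$ are linearly independent by fact (i). Differentiating the critical point equation gives the negative definite matrix

$$\frac{\partial\mu_i}{\partial g_k}=-\big\langle\varphi_{j_i}^2,(F'')^{-1}\varphi_{j_k}^2\big\rangle. \tag{20}$$

Conversely, prescribe $\mu_1<\dots<\mu_N$. The conditions $E_{j_i}(W)=\mu_i$ define a nonempty, weakly sequentially closed set, which is an affine section of $\mathcal D$. On this set $\|W-V\|^2$ attains its minimum and, by strict convexity, has no other critical point. Its constrained critical points are exactly the solutions of Eq. (1), with the $g_i$ as Lagrange multipliers.

Hence *$g\mapsto\mu$ is an analytic diffeomorphism of $\mathbb R^N$ onto the cone $\mu_1<\dots<\mu_N$.* In particular, the nearest-potential problem of Ref. [13] has a unique solution for every convex $V$ and every finite set of prescribed eigenvalues.

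### B. Particle-in-a-box limit

As the couplings vanish, each solution tends to the linear state with the same quantum numbers. With $\varphi_n$ evaluated at $W=V$,

$$\mu_i=E_{j_i}(V)-\sum_kg_k\int_0^1\varphi_{j_i}^2\varphi_{j_k}^2\,dx+O(|g|^2). \tag{21}$$

For $N=1$ and $V=0$ this is $j^2\pi^2-\frac32g$, in agreement with Ref. [4].

The linear limit also fixes the Morse index. For $g_i>0$ the energy is

$$\mathcal E=\sum_ig_i\int\big(|f_i'|^2+V|f_i|^2\big)dx-\frac12\int\rho^2dx. \tag{22}$$

Replace $g$ by $tg$, with $0<t\le1$. On real perturbations $\eta_i\perp\varphi_{j_i}$, the constrained second variation is proportional to

$$\sum_ig_i\langle\eta_i,(H_W-\mu_i)\eta_i\rangle-2t\,\Big\|\sum_ig_i\varphi_{j_i}\eta_i\Big\|^2.$$

This form is a compact perturbation of a norm on $H_0^1$. It depends continuously on $t\in[0,1]$ and is nondegenerate by Sec. II A 5. Its index is therefore constant, and equals the linear value $\sum_i(j_i-1)$.

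### C. Bright soliton limit

Let $0=j_0<j_1<\dots<j_N$, $d_i=j_i-j_{i-1}$, and $g_i=\Lambda\gamma_i$ with fixed $\gamma_i>0$. Form the least concave majorant of the points

$$(4j_i,\ \gamma_1+\dots+\gamma_i),\qquad i=0,\dots,N,$$

and let $q_i>0$ be its slope between $4j_{i-1}$ and $4j_i$. We show that

$$\lim_{\Lambda\to\infty}\mu_i/\Lambda^2=-q_i^2. \tag{23}$$

For $N=1$ this is the Rydberg-like law $\mu\simeq-g^2/16j^2$ of Ref. [4].

Consider the strictly convex function

$$\Psi(e)=\sum_i\Big(\frac83d_ie_i^{3/2}-\gamma_ie_i\Big),\qquad e_1\ge\dots\ge e_N\ge0. \tag{24}$$

Its minimizer is $e_i=q_i^2$, by the usual argument of isotonic regression [22]. The sums $c_r=\sum_{i\le r}(4d_iq_i-\gamma_i)$ are nonnegative, and vanish when $r=N$ or $q_r>q_{r+1}$. Summation by parts then gives

$$\nabla\Psi(q^2)\cdot(e-q^2)=\sum_{r<N}c_r(e_r-e_{r+1})\ge0.$$

For an upper bound on $\min F$, take a trial potential made of $j_N$ wells at distinct fixed interior points. Let $d_i$ of them have the form

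$$-2\Lambda^2q_i^2\,\mathrm{sech}^2[\Lambda q_i(x-x_0)].$$

On the line such a well has squared norm $\frac{16}3\Lambda^3q_i^3$ and a bound state at $-\Lambda^2q_i^2$. We cut these bound states off on disjoint intervals and apply the min-max principle. This gives $E_{j_i}\le-\Lambda^2q_i^2+o(\Lambda^2)$, and hence

$$\min F\le\Lambda^3\Psi(q^2)+o(\Lambda^3).$$

For a lower bound, let $W$ be the minimizer and put $e_i=\max(-\mu_i,0)/\Lambda^2$. The sharp Lieb–Thirring inequality [23] states that

$$\sum_{E_n<0}|E_n|^{3/2}\le\tfrac3{16}\|W\|^2.$$

It applies in the box because walls only raise eigenvalues. It yields $F(W)\ge\Lambda^3\Psi(e)-\|V\|\,\|W\|$.

Equation (5) and $F(W)\le F(0)$ give $\|W\|=O(\Lambda^{3/2})$. Thus $\Psi(e)\to\min\Psi$, so $e_i\to q_i^2$, which proves Eq. (23).

## III. Harmonic trap

We now remove the walls. Assume that all $g_i>0$ and that $V(x)-cx^2/2$ is convex on $\mathbb R$ for some $c>0$. *Then there is again exactly one finite-energy solution, up to phases, for every choice of the $j_i$, and it is nondegenerate.*

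For $w\in L^2(\mathbb R)$ define

$$F(w)=\tfrac12\|w\|^2+\sum_ig_iE_{j_i}(V+w).$$

Its critical points correspond to solutions, with $w=-\rho$. The form domain embeds compactly in $L^4$, so the eigenvalues are continuous along weakly convergent sequences. They are bounded below by $\inf V-C\|w\|^{4/3}$. A minimizer therefore exists.

For uniqueness, take any solution and put $W=V-\rho$. We shall show that $W$ is also an exact solution in a large box, with a slightly different convex trap.

Each eigenfunction satisfies

$$(\varphi^2)''=2\varphi'^2+2(W-E)\varphi^2. \tag{25}$$

For large positive $x$ we may take $\varphi$ positive, convex and decreasing, with $\varphi,\varphi'\to0$. Since $V$ is increasing there,

$$\varphi'(x)^2=\int_x^\infty(W-E)(-\varphi^2)'\,dt\ \ge\ \big[V(x)-\|\rho\|_\infty-E\big]\varphi(x)^2.$$

Hence $(W-E)\varphi^2\to0$, and likewise as $x\to-\infty$. So $\rho''$ is continuous and vanishes at infinity. Choose $\epsilon>0$ with $\epsilon\|\rho''\|_\infty\le c/2$.

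Let $E_{n,R}$ and $\varphi_{n,R}$ be the eigenvalues and eigenfunctions of the same potential $W$ with walls at $\pm R$. Put

$$\rho_R=\sum_ig_i\varphi_{j_i,R}^2,\qquad V_R=W+(1+\epsilon)\rho_R.$$

Compactly supported functions form a core for the quadratic form. Thus, as $R\to\infty$, the eigenvalues converge and the eigenfunctions converge in the form norm. It follows that $\rho_R\to\rho$ in $L^2$ and, by the differential equation, in $C^2$ on compact sets.

In the sense of distributions,

$$V_R''\ge c+(1+\epsilon)\rho_R''-\rho''.$$

Fix $A$ so large that, for $|x|\ge A$ and all large $R$, we have $\rho''\le c$ and $W>E_{j_i,R}$ for every $i$. In that region $\rho_R''\ge0$ by Eq. (25), so $V_R''\ge0$. For $|x|\le A$ the right side converges uniformly to $c+\epsilon\rho''\ge c/2$. Thus $V_R$ is convex on $(-R,R)$ for large $R$.

By construction, $W$ is a critical point of the box functional with trap $V_R$ and couplings $(1+\epsilon)g_i$. Section II applies to any finite interval after rescaling, so $W$ is the global minimizer of that functional. For $\eta\in L^2(\mathbb R)$ we compare $W$ with $W+\eta$ and let $R\to\infty$. The result is

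$$\tfrac12\|\eta\|^2+(1+\epsilon)\Big\{\sum_ig_i\big[E_{j_i}(W+\eta)-E_{j_i}(W)\big]-\langle\rho,\eta\rangle\Big\}\ge0.$$

Equivalently,

$$F(-\rho+\eta)-F(-\rho)\ge\frac{\epsilon}{2(1+\epsilon)}\|\eta\|^2. \tag{26}$$

Every critical point is therefore a strict global minimum with positive definite Hessian. This proves uniqueness, and nondegeneracy follows as in Sec. II A 5.

## IV. Bounds and symmetries

### A. Bound on the class of traps

A uniform force adds $bx$ to $V$ and preserves convexity. We show the converse: *if $V$ is continuous on $[0,1]$ and not convex, then uniqueness fails for some $b$, already for nodeless states of one component.*

Subtract from $V$ a line along which its convex envelope is affine and, at some point, strictly below $V$. This gives $U=V+bx+\text{const}\ge0$ and points $x_1<x_*<x_2$ such that

$$U(x_1)=U(x_2)=0,\qquad U(x_*)>0.$$

For real normalized $f\in H_0^1$ define

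$$J(f)=\int\Big(f'^2+Uf^2-\frac g2f^4\Big)dx+\frac{g^2}{48},\qquad X(f)=\int xf^2dx.$$

The constant is chosen so that, on the line with $U=0$, the minimum of $J$ is zero. It is attained by the bright soliton.

Cut-off solitons centered at interior points near $x_1$ and $x_2$ show that the minima of $J$ on $\{X\le x_*\}$ and on $\{X\ge x_*\}$ tend to zero as $g\to\infty$. Both minima are attained.

If $J(f)$ stays bounded as $g\to\infty$, the functions $g^{-1/2}f(x/g)$ form a minimizing sequence for the problem on the line with unit coupling. After translation they converge to the soliton [24]. Hence $f^2$ concentrates at the point $X(f)$, and

$$\liminf_{g\to\infty}\ \inf_{X(f)=x_*}J(f)\ge U(x_*)>0.$$

For large $g$ the two constrained minimizers therefore have $X<x_*$ and $X>x_*$. They are distinct local minimizers of $J$. Replacing each by its modulus gives two nodeless solutions.

### B. Parity

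If $V$ is symmetric about the center of the trap, reflection maps a solution to a solution with the same quantum numbers. By uniqueness the density is symmetric, and $f_i$ has parity $(-1)^{j_i-1}$. Thus no stationary state breaks the symmetry of the trap.

### C. Orthogonal ground states

In the mean-field theory of attractive fermions [17,25], one minimizes Eq. (22) over orthonormal orbitals with occupations $g_1\ge\dots\ge g_N>0$. Take $j_i=i$ in Eq. (4). With $W=V-\rho$, Ky Fan's principle gives

$$\mathcal E=\sum_ig_i\langle f_i,H_Wf_i\rangle+\tfrac12\|W-V\|^2\ \ge\ F(W)\ \ge\ \min F.$$

Our solution attains equality. Conversely, equality forces $W$ to be the unique minimizer of $F$. It also forces $f_1,\dots,f_r$ to span the lowest $r$ levels whenever $g_r>g_{r+1}$, where $g_{N+1}=0$.

The ground state is therefore unique for every $N$ and every coupling, up to unitary mixing of orbitals with equal occupation. This holds both in the box and in the traps of Sec. III.

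## V. Experimental predictions

### A. Growth of a trapped mixture

On a ring, the growth of an attractive condensate leads to a symmetry-breaking bifurcation [4]. In a convex trap no bifurcation of stationary states occurs, whatever the number of components or nodes. Populations and nodal numbers determine the stationary density, which varies smoothly with the populations.

Two different stationary profiles with the same populations and nodal numbers would therefore indicate a nonconvex potential or a departure from Eq. (1). This prediction concerns existence only; an excited state may still be dynamically unstable.

### B. Locking of chemical potentials

Consider a box with one nodeless component and one component with a single node. At strong coupling, Eq. (23) gives

$$\mu_i\simeq-\frac{g_i^2}{16}\quad(g_1\ge g_2),\qquad\qquad \mu_1\simeq\mu_2\simeq-\frac{(g_1+g_2)^2}{64}\quad(g_1\le g_2).$$

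The two chemical potentials thus lock together, to leading order, once the excited component is the more populous. This limit is independent of the convex potential in the box. At finite coupling the change is a smooth crossover.

## VI. Conclusion

We have classified the stationary states of the attractive $N$-component NLSE in a box with any convex potential, and on the line in any uniformly convex trap. At every coupling they correspond one to one with the states of the linear problem. In the box we have also determined their Morse indices and strong-coupling limits, and shown that convexity is necessary if the classification is to hold under arbitrary uniform forces.

The central step is Eq. (12). The cancellation of the Vandermonde factor makes the Gelfand–Levitan determinant log-convex, and this allows inverse spectral theory to control a trap in which Eq. (1) has no known closed-form solution.

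We have not extended the ring solutions of Ref. [4]. There the constant and dn states already coexist with the same nodal number and population, so a classification by nodes alone is impossible.
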